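\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Groundstates of lower critical Choquard equations]
{A short proof of the existence of groundstates for perturbed Choquard equations with lower critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Van Schaftingen and Xia on the existence of a ground state for the Choquard equation
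\[
-\Delta u+u=\bigl(I_\alpha*\abs{u}^{\frac{\alpha}{N}+1}\bigr)\abs{u}^{\frac{\alpha}{N}-1}u+f(u)\qquad\text{in }\mathbb{R}^N,
\]
for all $N\ge1$ and $\alpha\in(0,N)$. The energy estimate uses one test function and one value of the primitive of $f$. Compactness comes from an inequality that absorbs the critical term into the $L^2$ norm. The argument also weakens the assumption on $f$ near the origin.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the \emph{perturbed Choquard equation}
\begin{equation}
\tag{$\mathcal{C}_*$}\label{eqC}
\left\{
\begin{aligned}
&-\Delta u+u=\bigl(I_\alpha*\abs{u}^{p}\bigr)\abs{u}^{p-2}u+f(u)\qquad\text{in }\RN,\\
&u\in H^1(\RN),
\end{aligned}
\right.
\end{equation}
with $N\ge1$, $\alpha\in(0,N)$ and $p=1+\frac{\alpha}{N}$. Here $f:\mathbb{R}\to\mathbb{R}$ is continuous and $I_\alpha$ is the \emph{Riesz potential},
\[
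I_\alpha(x)=\frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha\pi^{N/2}\Gamma(\frac{\alpha}{2})}\,\abs{x}^{\alpha-N}.
\]

Equations of this type originate in Pekar's theory of the polaron and in Choquard's model of a one-component plasma, and their variational study began with Lieb \cite{Lieb1977}; see the survey \cite{MVGuide}. The value $p=1+\frac{\alpha}{N}$ is the \emph{lower critical exponent} for the Hardy--Littlewood--Sobolev inequality. For this exponent the nonlocal energy is invariant under the dilations that preserve the $L^2$ norm, and the Poho\v{z}aev identity obstructs existence when $f=0$ \cite{MVJFA}. Existence can be restored by an external potential \cite{MVCCM,CVZ}.

Van Schaftingen and Xia \cite{VX} showed that it can also be restored by a local nonlinear term. Afterwards, Li and Ma \cite{LiMa} treated pure powers in dimension $N\ge3$ by subcritical approximation and a Poho\v{z}aev constraint, which requires regularity theory. According to the account in \cite{MaWang}, Wang and Liao \cite{WangLiao} obtained a result similar to that of \cite{VX} without the Ambrosetti--Rabinowitz condition. Ma and Moroz \cite{MaMoroz} studied the asymptotic profiles of ground states.

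Our purpose is to give a simpler proof of the main theorem of \cite{VX}. A \emph{ground state} is a nontrivial weak solution whose energy $\cJ$, defined in \eqref{eqJ}, is the least among all nontrivial weak solutions.

\begin{theorem}\label{thmMain}
Let $N\ge1$ and $\alpha\in(0,N)$. There is a constant $\Lambda_0=\Lambda_0(N,\alpha)>0$ such that \eqref{eqC} has a ground state whenever $f\in C(\mathbb{R},\mathbb{R})$ and $F(t)=\int_0^tf$ satisfy
\begin{itemize}
\item[$(f_1)$] $f(t)=o(t)$ as $t\to0$,
\item[$(f_2)$] $\abs{f(t)}\le a(\abs{t}+\abs{t}^{q-1})$ on $\mathbb{R}$, where $a>0$, $q>2$ and $\frac1q>\frac12-\frac1N$,
\item[$(f_3)$] $0<\mu F(t)\le f(t)t$ for all $t\ne0$, where $\mu>2$,
\item[$(f_4)$] $\limsup_{t\to0}F(t)/\abs{t}^{2+\frac4N}\ge\Lambda_0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{VX}, where $(f_4)$ is assumed with a lower limit. Under that stronger assumption we also recover the values of $\Lambda_0$ that are implicit in \cite{VX} (Remark~\ref{remConstant}).

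We keep the framework of \cite{VX}, which is modelled on that of Brezis and Nirenberg \cite{BN}: a mountain pass below a critical level $c_*$, tested on the optimizers of the Hardy--Littlewood--Sobolev inequality, and then a minimization among solutions. The routine passage to the weak limit is also as in \cite{VX}. We replace the two steps that carry the difficulty.

The first is the \emph{energy estimate}. In \cite{VX} one maximizes $\cJ$ on the rays through a family of optimizers $U_\varepsilon$, derives an equation for the maximum points, proves that these points converge, and expands the energy to order $\varepsilon^2$. We observe instead that the whole ray through an optimizer $w$ lies below $c_*$ as soon as $w$ is small and $\int\abs{\nabla w}^2<2\int F(w)$. A single value of $F$ is enough to produce such a $w$, so that no asymptotic analysis is needed.

The second is \emph{compactness}. In \cite{VX} vanishing is excluded by contradiction, through a lemma on the unperturbed functional and Lions's lemma, and the minimizing sequence of solutions needs upper and lower bounds of its own. We use instead the inequality \eqref{eqAbsorb}, valid for every function, by which the nonlocal term is only a fraction of $\int\abs{u}^2$ below the level $c_*$. Absorbing it leaves $\norm{u}_{H^1}^2\le C\int\abs{u}^q$, and this must then hold on some unit cube. Absorption below a sharp constant is a familiar device in critical problems, and the selection of a cube goes back to Lieb \cite{LiebInv}, Brezis and Lieb \cite{BL} and Lions \cite[Lemma I.1]{Lions}.

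Section~\ref{secPrelim} recalls the two classical results that we use and proves the energy estimate. Section~\ref{secProof} contains the compactness argument and the proof of Theorem~\ref{thmMain}.

\section{Preliminaries and energy estimate}\label{secPrelim}

We assume $(f_1)$--$(f_3)$ throughout. They give, for every $\varepsilon>0$, a constant $C_\varepsilon$ such that
\begin{equation}\label{eqGrowth}
0\le2F(t)\le f(t)t\le\varepsilon t^2+C_\varepsilon\abs{t}^q\qquad\text{for }t\in\mathbb{R}.
\end{equation}
In particular $t\mapsto F(ts)/t^2$ has a nonnegative derivative on $(0,\infty)$, so that
\begin{equation}\label{eqSuper}
F(ts)\ge t^2F(s)\qquad\text{for }t\ge1\text{ and }s\in\mathbb{R}.
\end{equation}
We write
\[
\norm{u}^2=\int_{\RN}\abs{\nabla u}^2+\abs{u}^2
\qquad\text{and}\qquad
\cD(u)=\int_{\RN}(I_\alpha*\abs{u}^p)\abs{u}^p,
\]
and note that $1<p<2$. The first classical result is the sharp Hardy--Littlewood--Sobolev inequality.

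\begin{proposition}[Lieb \cite{Lieb1983}; see {\cite[Theorem 4.3]{LL}}]\label{propHLS}
Convolution with $I_\alpha$ is a bounded operator from $L^{2/p}(\RN)$ to its dual. If $\cS>0$ is the largest constant such that
\begin{equation}\label{eqHLS}
\cS\,\cD(u)^{1/p}\le\int_{\RN}\abs{u}^2\qquad\text{for all }u\in L^2(\RN),
\end{equation}
then equality holds for $u(x)=A(1+\abs{x}^2/r^2)^{-N/2}$, for all $A\ne0$ and $r>0$.
\end{proposition}

We call these functions \emph{optimizers}; they belong to $H^1(\RN)$. By Proposition~\ref{propHLS}, $(f_2)$ and the Sobolev embedding, the energy
\begin{equation}\label{eqJ}
\cJ(u)=\frac12\norm{u}^2-\frac1{2p}\cD(u)-\int_{\RN}F(u)
\end{equation}
is of class $C^1$ on $H^1(\RN)$, and its critical points are the weak solutions of \eqref{eqC}. The second classical result is the mountain pass theorem \cite{AR} without a compactness assumption.

\begin{proposition}[{\cite[Theorem 2.2]{BN}}]\label{propMP}
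Let $\Psi$ be a $C^1$ functional on a Banach space, with $\Psi(0)=0$. Suppose that $\norm{e}>\rho>0$ and $\Psi(e)<0<\inf_{\norm{u}=\rho}\Psi(u)$. Then there is a sequence $(u_n)$ such that $\Psi'(u_n)\to0$ and $\Psi(u_n)\to c$, where $0<c\le\max_{t\in[0,1]}\Psi(te)$.
\end{proposition}

The critical level is
\begin{equation}\label{eqLevel}
c_*=\frac{p-1}{2p}\,\cS^{\frac{p}{p-1}}=\max_{\tau\ge0}g(\tau),
\qquad\text{where }g(\tau)=\frac{\cS\tau}{2}-\frac{\tau^p}{2p}.
\end{equation}

\begin{lemma}\label{lemRay}
There is $\Lambda_0=\Lambda_0(N,\alpha)>0$ such that, if $(f_4)$ holds, some $w\in H^1(\RN)$ satisfies $\cJ(tw)<c_*$ for all $t\ge0$ and $\cJ(tw)\to-\infty$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $U(x)=2(1+\abs{x}^2/r^2)^{-N/2}$, with $r$ fixed by $\int_{\RN}U^2=c_*$. Let $\abs{B}>0$ be the volume of the ball $B=\{U\ge1\}$, and set
\[
\Lambda_0=\frac1{\abs{B}}\int_{\RN}\abs{\nabla U}^2.
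\]
For $s\ne0$, the optimizer $w(x)=s\,U(\abs{s}^{2/N}x)$ satisfies
\[
\int_{\RN}\abs{w}^2=c_*,\qquad
\int_{\RN}\abs{\nabla w}^2=\Lambda_0\abs{B}\abs{s}^{\frac4N},\qquad
\int_{\RN}F(w)=\frac1{s^2}\int_{\RN}F(sU)\ge\abs{B}\frac{F(s)}{s^2},
\]
where we used $F\ge0$ and \eqref{eqSuper}. By $(f_4)$, there are arbitrarily small $s\ne0$ with $2F(s)>\Lambda_0\abs{s}^{2+4/N}$. We can therefore fix $s$ so that
\begin{equation}\label{eqW}
\norm{w}^2<2c_*\qquad\text{and}\qquad\int_{\RN}\abs{\nabla w}^2<2\int_{\RN}F(w).
\end{equation}
For $0\le t\le1$, the first inequality gives $\cJ(tw)\le\frac12\norm{w}^2<c_*$. For $t\ge1$, the second one passes from $w$ to $tw$ by \eqref{eqSuper}. Since $tw$ gives equality in \eqref{eqHLS}, we get
\[
\cJ(tw)<\frac12\int_{\RN}\abs{tw}^2-\frac1{2p}\cD(tw)=g\bigl(t^2\cD(w)^{1/p}\bigr).
\]
The right-hand side is at most $c_*$ and tends to $-\infty$ as $t\to\infty$.
\end{proof}

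\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

All the remaining estimates come from the quantity
\begin{equation}\label{eqE}
\cE(u)=\cJ(u)-\frac12\langle\cJ'(u),u\rangle
=\frac{p-1}{2p}\,\cD(u)+\int_{\RN}\Bigl(\frac12f(u)u-F(u)\Bigr).
\end{equation}
By $(f_3)$, the last integrand is at least $\frac{\mu-2}{2}F(u)\ge0$. In particular $\cE\ge0$.

\begin{lemma}\label{lemAbsorb}
Every $u\in H^1(\RN)$ satisfies
\begin{align}
\cD(u)&\le\Bigl(\frac{\cE(u)}{c_*}\Bigr)^{1-\frac1p}\int_{\RN}\abs{u}^2,\label{eqAbsorb}\\
\frac12\norm{u}^2&\le\cJ(u)+\Bigl(\frac1{p-1}+\frac2{\mu-2}\Bigr)\cE(u).\label{eqBound}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eqE}, we have $\frac1{2p}\cD(u)\le\frac1{p-1}\cE(u)$ and $\int_{\RN}F(u)\le\frac2{\mu-2}\cE(u)$, which gives \eqref{eqBound}. By \eqref{eqLevel}, the first of these bounds reads $\cD(u)^{1-1/p}\le\cS\,(\cE(u)/c_*)^{1-1/p}$. Multiplying it by \eqref{eqHLS} gives \eqref{eqAbsorb}.
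\end{proof}

In the next lemma $\cJ'(u_n)$ is measured relative to $\norm{u_n}$, so that sequences of nontrivial solutions are covered with no further estimate.

\begin{lemma}\label{lemCompact}
Let $u_n\in H^1(\RN)\setminus\{0\}$ satisfy $\norm{\cJ'(u_n)}_{H^{-1}}/\norm{u_n}\to0$ and $\cJ(u_n)\to c\in[0,c_*)$. Then \eqref{eqC} has a nontrivial solution $u$ with $\cJ(u)\le c$.
\end{lemma}

\begin{proof}
We have $\cE(u_n)=\cJ(u_n)+o(\norm{u_n}^2)$. Hence $(u_n)$ is bounded by \eqref{eqBound}, and $\cE(u_n)\to c$. Fix $\varepsilon>0$ with $(c/c_*)^{1-1/p}<1-3\varepsilon$. For large $n$, \eqref{eqAbsorb} and \eqref{eqGrowth} give
\[
\begin{split}
\norm{u_n}^2&=\langle\cJ'(u_n),u_n\rangle+\cD(u_n)+\int_{\RN}f(u_n)u_n\\
&\le\bigl(\varepsilon+(1-3\varepsilon)+\varepsilon\bigr)\norm{u_n}^2+C_\varepsilon\int_{\RN}\abs{u_n}^q,
\end{split}
\]
that is,
\[
\int_{\RN}\abs{\nabla u_n}^2+\abs{u_n}^2\le\frac{C_\varepsilon}{\varepsilon}\int_{\RN}\abs{u_n}^q.
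\]
Tile $\RN$ by translates of $Q=(0,1)^N$. Both sides are sums over the nonempty family of cubes on which $u_n$ is not identically zero, so the same inequality holds on one of these cubes. After translating $u_n$, which preserves the hypotheses, this cube is $Q$. The Sobolev inequality on $Q$, with constant $K$, yields
\[
0<\norm{u_n}_{L^q(Q)}^2\le K\int_Q\abs{\nabla u_n}^2+\abs{u_n}^2\le\frac{KC_\varepsilon}{\varepsilon}\norm{u_n}_{L^q(Q)}^q.
\]
As $q>2$, the norms $\norm{u_n}_{L^q(Q)}$ stay away from $0$. By Rellich's theorem, a subsequence of $(u_n)$ converges weakly in $H^1(\RN)$, strongly in $L^q_{\mathrm{loc}}(\RN)$ and almost everywhere to some $u\ne0$.

The sequence $(\abs{u_n}^p)$ is bounded in $L^{2/p}(\RN)$ and converges almost everywhere, hence weakly, to $\abs{u}^p$. By Proposition~\ref{propHLS}, $I_\alpha*\abs{u_n}^p\rightharpoonup I_\alpha*\abs{u}^p$ in the dual space. For $\varphi\in C_c^\infty(\RN)$, the convergence in $L^q_{\mathrm{loc}}(\RN)$ and $(f_2)$ give
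\[
\abs{u_n}^{p-2}u_n\varphi\to\abs{u}^{p-2}u\varphi\ \text{ in }L^{2/p}(\RN),
\qquad
f(u_n)\varphi\to f(u)\varphi\ \text{ in }L^1(\RN).
\]
Thus $\langle\cJ'(u),\varphi\rangle=\lim_{n\to\infty}\langle\cJ'(u_n),\varphi\rangle=0$, and $\cJ'(u)=0$ by density. Finally, Fatou's lemma applies to both terms on the right of \eqref{eqE}, the first being a double integral, and so
\[
\cJ(u)=\cE(u)\le\lim_{n\to\infty}\cE(u_n)=c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $\Lambda_0$ and $w$ from Lemma~\ref{lemRay}. By \eqref{eqGrowth}, \eqref{eqHLS} and the Sobolev inequality, $\cJ(u)=\frac12\norm{u}^2+o(\norm{u}^2)$ as $u\to0$. Proposition~\ref{propMP}, with $\rho$ small and $e$ a large multiple of $w$, gives a sequence with $\cJ'(u_n)\to0$ and $\cJ(u_n)\to c\in(0,c_*)$. Since $c\ne\cJ(0)$, we have $\liminf_{n\to\infty}\norm{u_n}>0$. Lemma~\ref{lemCompact} then provides a nontrivial solution with energy below $c_*$.

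Since $\cJ=\cE\ge0$ on solutions, it follows that
\[
m_0=\inf\bigl\{\cJ(v): v\in H^1(\RN)\setminus\{0\},\ \cJ'(v)=0\bigr\}\in[0,c_*).
\]
Lemma~\ref{lemCompact}, applied to a minimizing sequence for $m_0$, gives a nontrivial solution $u$ with $\cJ(u)\le m_0$. This is a ground state.
\end{proof}

\begin{remark}\label{remConstant}
The statement in \cite{VX} does not specify $\Lambda_0$, but the proof there allows any
\[
\Lambda_0>\Lambda_*:=\frac{\int_{\RN}\abs{\nabla V}^2}{2\int_{\RN}V^{2+4/N}},
\]
where $V$ is a positive optimizer such that $\cD(V)^{1/p}$ is the maximum point $\tau_*=\cS^{1/(p-1)}$ of $g$. Our argument covers the same range. Suppose that $\liminf_{t\to0}F(t)/\abs{t}^{2+4/N}>\Lambda>\Lambda_*$. Fix $\theta\in(0,1)$ with $\theta^{4/N}\Lambda>\Lambda_*$, and take $w(x)=\theta\delta^{N/2}V(\delta x)$ in the proof of Lemma~\ref{lemRay}. For small $\delta>0$ we have $F(w)\ge\Lambda w^{2+4/N}$ everywhere. This gives the second inequality in \eqref{eqW}, which settles $t\ge1$ as before. For $0\le t\le1$ and small $\delta$,
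\[
\cJ(tw)\le g(\theta^2\tau_*)+\frac{\delta^2}{2}\int_{\RN}\abs{\nabla V}^2<c_*,
\]
because $g$ is strictly increasing on $[0,\tau_*]$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR}
A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.

\bibitem{BL}
H. Brezis and E. H. Lieb, \emph{Minimum action solutions of some vector field equations}, Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{BN}
H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CVZ}
D. Cassani, J. Van Schaftingen and J. Zhang, \emph{Groundstates for Choquard type equations with Hardy--Littlewood--Sobolev lower critical exponent}, arXiv:1709.09448.

\bibitem{LiMa}
X. Li and S. Ma, \emph{Choquard equations with critical nonlinearities}, arXiv:1808.05814.

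\bibitem{Lieb1977}
E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{Lieb1983}
E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LiebInv}
E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{LL}
E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics, vol.~14, American Mathematical Society, Providence, RI, 2001.

\bibitem{Lions}
P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{MaMoroz}
S. Ma and V. Moroz, \emph{Asymptotic profiles of ground state solutions for Choquard equations with a general local perturbation}, arXiv:2405.02877.

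\bibitem{MaWang}
S. Ma and Y. Wang, \emph{Existence thresholds and limit profiles of ground states for lower critical Choquard equations with general nonlinearities}, arXiv:2603.01078.

\bibitem{MVJFA}
V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013), 153--184.

\bibitem{MVCCM}
V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: Hardy--Littlewood--Sobolev critical exponent}, Commun. Contemp. Math. \textbf{17} (2015), 1550005.

\bibitem{MVGuide}
V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{VX}
J. Van Schaftingen and J. Xia, \emph{Groundstates for a local nonlinear perturbation of the Choquard equations with lower critical exponent}, J. Math. Anal. Appl. \textbf{464} (2018), 1184--1202; arXiv:1710.03973.

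\bibitem{WangLiao}
X. Wang and F. Liao, \emph{Ground state solutions for a Choquard equation with lower critical exponent and local nonlinear perturbation}, Nonlinear Anal. \textbf{196} (2020), 111831.

\end{thebibliography}

\end{document}
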